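\documentclass[reqno]{amsart}

\usepackage{amssymb}

\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\FF{\mathbb{F}}
\newcommand\la{\lambda}
\newcommand\eps{\varepsilon}
\newcommand\lan{\langle} \newcommand\ran{\rangle}
\newcommand\cC{\mathcal{C}}
\newcommand\cK{\mathcal{K}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Spin}{Spin}

\swapnumbers \theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title[Isotropy indexes of generic spin torsors]{Spinor weights, isotropy indexes and the critical exponent of generic spin torsors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section*{Introduction}

Consider the split group $G=\Spin(d)$ over an arbitrary field, where $d=2n+1$ or $d=2n+2$. Let $E$ be a generic $G$-torsor, i.e. the generic fibre of $G'\to G'/G$ for an embedding of $G$ into a general linear group $G'$. It gives a quadratic form of dimension $d$ with trivial discriminant and Clifford invariant. For $1\le m\le n$ let $X_m$ be the variety of $m$-dimensional totally isotropic subspaces of this form. The g.c.d. of the degrees of the closed points of $X_m$ is a power $2^{i(m)}$, called the $m$th isotropy index. The last one, $2^t$ with $t=i(n)$, is the torsion index of $G$, and a theorem of Totaro \cite{To} gives its value.

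\smallbreak

The other exponents $i(m)$ are the subject of a series of papers. Devyatov, Karpenko and Merkurjev \cite{DKM,KM} found them for most pairs $(d,m)$, and up to an error of $1$ in general. For an individual $d$ they are accessible by a finite computation (see \cite{K1}, and \cite{K2} for even $d$), and for $d\le 16$ they are known. The central unknown is the \emph{critical exponent} $i(t)\in\{t-1,t\}$. Karpenko showed that $i(t)=t-1$ for most $d$ \cite{K3}. The \emph{subcritical exponent} $i(t-1)$ is known to be $t-1$ for a set of $d$ of density one, and he recently found that this rule first fails at $d=33$ \cite{K4}. For general $d$ both exponents have remained undetermined.

\smallbreak

In the present paper we determine them in every dimension. We prove that for $d\ge 17$
$$
i(t)=t \ \text{ if } d=23,\ 181,\ 182,\qquad i(t)=t-1\ \text{ otherwise},
$$
and that $i(t-1)=t-2$ exactly when $n$ is one of the numbers $16,32,33,\ldots$ at which Totaro's formula needs its correction term. The dimensions $181$ and $182$ come from the largest solution of the Ramanujan--Nagell equation. We also obtain the closed formula
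$$
i(m)=n-\Big\lfloor \log_2\Big(\frac{n(n+1)}{2}+2^{\,n-m}\Big)\Big\rfloor .
$$
For every $d$ it holds for all $m$ except possibly the last $O(\log d)$. For all but $O((\log D)^2)$ of the dimensions $d\le D$ it holds for every $m$.

\smallbreak

As in \cite{DKM,KM,K1}, we bound $i(m)$ from below by Weyl group invariants and from above by Chern classes, which reduces the problem to the $2$-divisibility of the powers of the top Chern class $\tau$ of the spinor bundle. The role of binary digit sums in such questions goes back to \cite{To}, and orbit sums in the group ring were used in \cite{BNZ} to produce integral polynomial invariants. The new step is a congruence between the normalized powers of $\tau$ and the homogeneous components of the orbit sum of the spinor weight. These components vanish above degree $n(n+1)/2$. Modulo $2$, their coefficients are minors of an explicit Toeplitz matrix.

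\smallbreak

Section 1 sets up the two bounds. In sections 2 and 3 we compute the orbit sum and use it to describe the invariants. The congruence is proved in section 4, and the minors are studied in section 5. Section 6 treats the critical and subcritical exponents, and section 7 the closed formula.

\section{Two bounds for the index}

Throughout the paper we put
$$
N=n(n+1)/2,\qquad l=n-m,\qquad r=\lfloor d/2\rfloor-m ,
$$
so that $r=l$ for odd $d$ and $r=l+1$ for even $d$. We write $R=\ZZ_{(2)}$, $v$ for the $2$-adic valuation and $\beta(j)$ for the sum of the binary digits of $j$. Thus $v(j!)=j-\beta(j)$ and $\beta(j-1)=\beta(j)-1+v(j)$. Schur polynomials, complete symmetric polynomials and the Vandermonde determinant are denoted by $s_\la$, $h_j$ and $\Delta$. The Witt index of a form can be raised by an extension of degree at most $2$, so
\begin{equation}\label{mono}
i(m)\le m\quad\text{and}\quad i(m)\le i(m+1)\le i(m)+1 .
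\end{equation}

Let $T\subset B\subset P$ be a split maximal torus, a Borel subgroup and the parabolic subgroup with $X_m=E/P$. Let $W_P\subset W$ be the Weyl groups of $P$ and $G$. The character group $\Lambda$ of $T$ is generated by the standard characters
$$
(\xi_1,\ldots,\xi_{m+r})=(x_1,\ldots,x_m,y_1,\ldots,y_r)
\quad\text{and by}\quad e=\tfrac12\textstyle\sum_j\xi_j .
$$
Let $\Sigma$ be the set of all subsets of $\{1,\ldots,r\}$ if $d$ is odd, and of those of even cardinality if $d$ is even. It has $2^l$ elements. For $S\in\Sigma$ let $\sigma_S\in W_P$ change the signs of the $y_j$ with $j\in S$. Then $\sigma_S(e)=e-y_S$, where $y_S=\sum_{j\in S}y_j$. These are the weights of the (half-)spin representation of the Levi subgroup of $P$. Set
$$
\tau=\prod_{S\in\Sigma}(e-y_S),\qquad \eps=y_1\cdots y_r .
$$

The ring $H=\CH^*(G/B)\otimes\QQ$ is the quotient of $S^*(\Lambda)\otimes\QQ$ by the $W$-invariants of positive degree. We use the same letter for a polynomial and its class. In $H$ we have
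\begin{equation}\label{rel}
\textstyle\prod_j(1+\xi_j^2)=1,\qquad \eps x_1\cdots x_m=0\ \text{ if $d$ is even},
\end{equation}
\begin{equation}\label{nil}
\xi_j^{d-1}=0,\qquad (e-y_S)^{N+1}=0 .
\end{equation}
Indeed, $\xi_j$ and $e-y_S$ are $W$-conjugate to classes coming from the quadric and from the spinor variety, which have dimensions $d-2$ and $N$. The first relation of \eqref{rel} is the defining relation of the Chow ring of the Grassmannian of $m$-planes in an $(m+r)$-space. Therefore
\begin{equation}\label{grass}
s_\la(x^2)=0 \text{ if }\la_1>r,\qquad s_\la(y^2)=0\text{ if }\la_1>m,\qquad \eps^2=\pm h_r(x^2).
\end{equation}

Let $A\subset H$ be the $R$-subalgebra generated by the $\xi_j$. For $a,b\in H$ the notation $a\equiv b$ means $a-b\in 2A$. For $a\in H^{W_P}=\CH^*(G/P)\otimes\QQ$ let $\deg a$ be the degree of its zero-dimensional component on $G/P$.

\begin{lem}\label{sandwich}
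(i) For all $k\ge0$ and $\la$ we have $v(\deg \tau^ks_\la(x))\ge i(m)$.

(ii) There is a $W_P$-invariant $\Theta\in S^*(\Lambda)$ with $v(\deg\Theta)=i(m)$.
\end{lem}

\begin{proof}
The class in (i) is a polynomial in Chern classes of representations of $P$, so it comes from $\CH^*(E/P)$. For (ii), the map $\CH^*(BP)\to\CH^*(G'/P)$ is onto by homotopy invariance and localization. So is the restriction to the generic fibre $E/P$ of $G'/P\to G'/G$. Lift a zero-cycle of degree $2^{i(m)}$ to $\CH^*(BP)$, and let $\Theta$ be its image in $\CH^*(BT)=S^*(\Lambda)$.
\end{proof}

\begin{lem}\label{degree}
(i) If $a\in A$ is $W_P$-invariant, then $\deg a\in 2^mR$.

(ii) Let $a\in R[x]$ be symmetric. Then $\deg(as_\la(x))$ is $\pm2^m$ times the coefficient in $a\Delta(x^2)$ of the monomial $x^\alpha$, where $\alpha_j=d-2-(\la_j+m-j)$. If $d$ is even, then $\deg(\eps a)=0$.
\end{lem}

\begin{proof}
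By \cite{De} the degree on $G/B$ of a polynomial $b$ of top degree is, up to sign, $\sum_w\operatorname{sgn}(w)w(b)$ divided by the product of the positive roots. On a monomial in the $\xi_j$ this vanishes unless the exponents are a permutation of $d-2,d-4,\ldots$, and then it is $2^n$ times the sign of the permutation. Hence it equals $\pm2^n$ times the coefficient of $\prod\xi_j^{d-2}$ in $b\Delta(\xi^2)$.

In the same way $\omega=\prod x_j^{m-j}\prod y_j^{d-2m-2j}$ has degree $\pm2^l$ on the fibres of $G/B\to G/P$. So for $a\in H^{W_P}$ the number $\deg a$ is $\pm2^m$ times the coefficient of $\prod\xi_j^{d-2}$ in $a\omega\Delta(\xi^2)$. This gives (i), and also the last claim, since there all exponents of the $y_j$ are odd while $d-2$ is even.

For $as_\la(x)$, extracting the powers of the $y_j$ leaves the coefficient of $\prod x_j^{d-2}$ in $\pm s_\la\prod x_j^{m-j}\cdot a\Delta(x^2)$. As $a\Delta(x^2)$ is alternating, we may replace $s_\la\prod x_j^{m-j}$ by $\prod x_j^{\la_j+m-j}$.
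\end{proof}

For a symmetric $a\in R[x]$ let $\lan a\ran$ denote the image of $a\Delta(x^2)$ in the ring $\FF_2[x]/(x_1^{d-1},\ldots,x_m^{d-1})$.

\begin{cor}\label{upper}
Suppose that $2^g\tau^k\equiv a+\eps a'$, where $a,a'\in R[x]$ are symmetric and $a'=0$ if $d$ is odd. If $\lan a\ran\ne0$, then $i(m)\le m-g$.
\end{cor}

\begin{proof}
The element $\lan a\ran$ contains a monomial $x^\alpha$ with $\alpha_1<\dots<\alpha_m\le d-2$. For the corresponding $\la$, Lemma~\ref{degree} gives $v(\deg 2^g\tau^ks_\la(x))=m$. Now apply Lemma~\ref{sandwich}(i).
\end{proof}

\section{The orbit of the spinor weight}

Consider the power series
$$
F=2^{-l}\sum_{S\in\Sigma}\exp(-2y_S),\qquad
\Phi=2^{-l}\sum_{S\in\Sigma}\exp(2e-2y_S)=\exp(2e)F .
$$
A subscript on a series denotes its homogeneous component. Put $\gamma_j=(2e)^j/j!$, which is $2^{\beta(j)}e^j$ times a unit of $R$. Then
\begin{equation}\label{Phi}
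\Phi_j=\sum_{a=0}^jF_a\gamma_{j-a}.
\end{equation}

Let $L(x)=\sum_{j\ge0}x^{2^j}\in\FF_2[[x]]$, so that $L+L^2=x$. The coefficient of $x^j$ in $(1-\exp(-2x))/2$ has valuation $\beta(j)-1$. Hence this series lies in $R[[x]]$ and reduces to $L$. It follows that
$$
\varphi(x)=\frac{\exp x}{\cosh x}=\frac{2}{1+\exp(-2x)}\quad\text{and}\quad
\psi(x)=\frac{x\exp x}{\sinh x}=\frac{2x}{1-\exp(-2x)}
$$
lie in $R[[x]]$, with reductions
\begin{equation}\label{red}
\bar\varphi=1/(1+L)=1+x+x^3+x^7+\cdots,\qquad \bar\psi=x/L=1+x+x^2+x^4+\cdots .
\end{equation}
We set $U=\prod_j\varphi(x_j)$. We set $V=\prod_j\psi(x_j)$ if $d$ is even and $V=0$ if $d$ is odd.

\begin{lem}\label{orbit}
(i) The series $F$ has coefficients in $R$. Its reduction is $\prod(1+L(y_j))$ for odd $d$, and $\prod(1+L(y_j))+\prod L(y_j)$ for even $d$. In both cases this is the sum of all monomials that involve at most $l$ variables and whose non-zero exponents are powers of $2$.

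(ii) In $H$ we have $\Phi=U+\eps V$, $\gamma_j\in A$ for all $j$, and $\Phi_j=0$ for $j>N$.
\end{lem}

\begin{proof}
For odd $d$ we have $F=\prod(1+\exp(-2y_j))/2$. For even $d$ one has to add $\prod(1-\exp(-2y_j))/2$. This proves (i). It also shows that
$$
\Phi=\textstyle\exp(\sum x_j)\big(\prod\cosh y_j+\prod\sinh y_j\big),
$$
where the second summand is present only for even $d$. By \eqref{rel}, $\prod_jf(\xi_j)=1$ in $H$ for every even series $f$ with $f(0)=1$. Taking $f=\cosh x$ and $f=(\sinh x)/x$ we get $\Phi=U+\eps V$ and $\exp(2e)=\prod\varphi(\xi_j)\in A$. The last claim follows from \eqref{nil}.
\end{proof}

\section{Invariants}

Let $\cC=R[x_2,\ldots,x_m,y_1,\ldots,y_r]$, so that $S^*(\Lambda)\otimes R=\cC[e]$. The subring $\Gamma=\bigoplus_j\cC\gamma_j$ contains all $\Phi_j$ by \eqref{Phi}, and it maps into $A$ by Lemma~\ref{orbit}. The next statement is a variant of the computations of invariants in \cite{DKM,KM}. We give a direct proof for both parities of $d$.

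\begin{prop}\label{inv}
Every $\Theta\in\cC[e]$ fixed by all $\sigma_S$ can be written as $\sum_k\tau^k\Theta_k$ with $\Theta_k\in\Gamma$.
\end{prop}

\begin{proof}
The $\sigma_S$ preserve $\cC$ and the degree in $e$. The polynomial $\tau$ is invariant and monic of degree $2^l$ in $e$. By division with remainder it suffices to show that an invariant $\Theta$ of degree less than $2^l$ in $e$ lies in $\Gamma$.

For $J\subset\{0,\ldots,l-1\}$ the product $\Phi^J=\prod_{j\in J}\Phi_{2^j}\in\Gamma$ is invariant. It has degree $\sum_{j\in J}2^j$ in $e$, with leading coefficient in $\QQ^\times$. So $\Theta=\sum b_J\Phi^J$ with unique, and hence invariant, $b_J\in\cC\otimes\QQ$. We claim that all $b_J$ lie in $\cC$.

Suppose not. Multiply by the least power of $2$ that clears the denominators, and reduce modulo $2\cC[e]$. Since $\gamma_j\in2\cC[e]$ for $j>0$, we get a non-trivial relation
$$
\sum_J\bar b_J\prod_{j\in J}\bar F_{2^j}=0 .
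$$
Here $\bar b_J$ lies in $\cK=\FF_2(x_2,\ldots,x_m,y_1^2,\ldots,y_r^2)$ for odd $d$, and in $\cK+\cK\eps$ for even $d$. Let $g_1,\ldots,g_r$ be the elements $\bar F_1,\bar F_2,\ldots,\bar F_{2^{l-1}}$, together with $\eps$ if $d$ is even. We have obtained a $\cK$-linear relation between the square-free monomials in the $g_k$.

Consider the $\cK$-linear derivations $\delta_j=y_j\,\partial/\partial y_j$. From $xL'=x=L(1+L)$ and Lemma~\ref{orbit}(i) we get $\delta_j\bar F=L(y_j)\bar F$ for odd $d$. For even $d$ we get $\delta_j\bar F=L(y_j)\bar F+\prod_k L(y_k)$ and $\delta_j\eps=\eps$. Thus
$$
\delta_j\bar F_{2^k}=y_j^{2^k}+\sum_{a<k}y_j^{2^a}\bar F_{2^k-2^a},
$$
up to a term independent of $j$ if $d$ is even. Row operations turn the matrix $(\delta_jg_k)$ into $(y_j^{2^k})_{0\le k<l}$, with an extra constant row $\eps$ for even $d$. Its determinant is not zero. Hence there are $\cK$-linear derivations $\delta'_j$ of $\cK(y)$ with $\delta'_jg_j=1$ and $\delta'_jg_k=0$ for $k\ne j$. Choose a monomial of largest degree in our relation and apply the corresponding product of the $\delta'_j$. This shows that its coefficient is zero, a contradiction.
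\end{proof}

\begin{cor}\label{lower}
If $2^g\tau^k\in A$ for all $k\ge0$, then $i(m)\ge m-g$.
\end{cor}

\begin{proof}
Take $\Theta$ as in Lemma~\ref{sandwich}(ii). Then $2^g\Theta\in A$ by Proposition~\ref{inv}, and Lemma~\ref{degree}(i) applies.
\end{proof}

\section{Powers of the top Chern class}

We now compare $\tau^k$ with $\Phi_K$, where $k\ge1$ and $K=k2^l$. We have
\begin{equation}\label{expand}
\tau^k=\sum_{a=0}^Kc_ae^{K-a},
\end{equation}
where $c_a$ is the $a$th elementary symmetric function of the forms $-y_S$, $S\in\Sigma$, each repeated $k$ times.

\begin{lem}\label{newton}
For $0<a<2^l$ we have $c_a=2^{v(k)+l-1-\beta(a-1)}u_a$, where $u_a\in R[y]$ is congruent to $F_a$ modulo $2$.
\end{lem}

\begin{proof}
The power sum $p_j=\sum_S(-y_S)^j=2^{l-j}j!\,F_j$ is $2^{l-\beta(j)}F_j$ times a unit. We argue by induction on $a$, using Newton's identity
$$
c_a=\frac ka\sum_{j=1}^a(-1)^{j-1}p_jc_{a-j}.
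$$
The term $j=a$ is $2^wF_a$ times a unit, where
$$
w=v(k)+l-\beta(a)-v(a)=v(k)+l-1-\beta(a-1).
$$
By induction a term with $j<a$ is divisible by $2^{w+l-v(a)-\kappa}$, where
$$
\kappa=\beta(j)+\beta(a-1-j)-\beta(a-1)
$$
is the number of carries in the binary addition of $j$ and $a-1-j$. The digits of $a-1$ in the positions $0,\ldots,v(a)-1$ are equal to $1$, so there is no carry out of these positions. As $a-1<2^l$, there is no carry out of a position $\ge l-1$ either. Hence $\kappa\le l-1-v(a)$, and the term is divisible by $2^{w+1}$.
\end{proof}

\begin{prop}\label{main}
(i) If $l\ge1$, then
$$
2\tau\equiv\Phi_{2^l}+F_{2^{l-1}}(y^2)\equiv U_{2^l}+\eps V_{2^l-r}+U_{2^{l-1}}(x^2)+h_r(x^2)V_{2^{l-1}-r}(x^2).
$$

(ii) If $2^l\ge(l+1)d$, then $2^{\beta(k)}\tau^k\equiv\Phi_{k2^l}$ for every $k\ge1$. Moreover, $\tau^k=0$ in $H$ as soon as $(k-1)2^l\ge N$.
\end{prop}

\begin{proof}
For $0<a<2^l$ we have $K-a=(k-1)2^l+(2^l-a)$, so
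$$
\beta(K-a)=\beta(k-1)+l-\beta(a-1)=\beta(k)+v(k)+l-1-\beta(a-1).
$$
Together with Lemma~\ref{newton} this gives
\begin{equation}\label{term}
2^{\beta(k)}c_ae^{K-a}\equiv F_a\gamma_{K-a}\qquad(0\le a<2^l),
\end{equation}
the case $a=0$ being clear.

(i) Let $k=1$. Then $c_{2^l}=0$ because $y_\emptyset=0$. So \eqref{Phi}, \eqref{expand} and \eqref{term} give $2\tau\equiv\Phi_{2^l}+F_{2^l}$. The number $2^l-1$ is not a sum of fewer than $l$ powers of $2$. By Lemma~\ref{orbit}(i), no monomial of $\bar F_{2^l}$ therefore has an exponent $1$, and $F_{2^l}\equiv F_{2^{l-1}}(y^2)$. This is the first congruence.

Since $\gamma_j^2=\binom{2j}{j}\gamma_{2j}\equiv0$ for $j>0$, we have $F_{2^{l-1}}(y^2)\equiv F_{2^{l-1}}^2\equiv\Phi_{2^{l-1}}^2$. The second congruence now follows from Lemma~\ref{orbit}(ii) and \eqref{grass}.

(ii) We have $2^l>r(d-2)$. By \eqref{nil}, the classes $c_a$ and $F_a$ vanish in $H$ for $a\ge2^l$. Summing \eqref{term} gives the congruence. If $(k-1)2^l\ge N$, then $K-a>N$ for all $a<2^l$, and $\tau^k=0$ by \eqref{nil}.
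\end{proof}

\section{Toeplitz minors}

In this section we decide when the classes appearing in Proposition~\ref{main} are non-zero. Let $M_{m,n}$ be the matrix over $\FF_2$ with rows $0\le j<m$ and columns $0\le a<n$, whose $(j,a)$ entry is $1$ exactly when $a-j\in\{0,1,3,7,15,\ldots\}$. The \emph{weight} of its minor with row set $J$ and column set $I$ is
$$
\sum_{a\in I}(2a+1)-\sum_{j\in J}2j .
$$
For even $d$ let $M'$ be the matrix with rows $0\le j<m-1$ and columns $0\le a<n$, whose $(j,a)$ entry is $1$ exactly when $a-j\in\{0,1,2,4,8,\ldots\}$.

\begin{lem}\label{minors}
(i) Up to permutations of the variables, the monomials of $\lan U_K\ran$ correspond to the non-zero minors of weight $K$ of $M_{m,n}$. The exponents of such a monomial are the numbers $2a+1$ with $a\in I$ and $2j$ with $j<m$, $j\notin J$.

(ii) Let $d$ be even and $Y=h_r(x^2)V_k(x^2)$. Then $\lan Y\ran\ne0$ if and only if $M'$ has a non-zero minor of size $m-1$ whose column indices add up to $k+\binom{m-1}{2}$. If $\lan Y\ran=0$, then $Y\equiv0$.
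\end{lem}

\begin{proof}
(i) We have $U\Delta(x^2)=\pm\det(x_k^{2j}\varphi(x_k))$, where $0\le j<m$ and $1\le k\le m$. By \eqref{red}, modulo $(2,x^{d-1})$ the series $x^{2j}\varphi(x)$ is $x^{2j}$ plus the sum of the $x^{2a+1}$ over the non-zero entries $(j,a)$ of $M_{m,n}$. Expand by the Cauchy--Binet formula.

(ii) Put $z_j=x_j^2$. Then $h_r(z)\Delta(z)$ is the alternant with exponents $0,\ldots,m-2,n$. Modulo $z_j^{n+1}$, its product with $V(z)$ is the determinant formed from the series $\psi(z),z\psi(z),\ldots,z^{m-2}\psi(z)$ and $z^n$. Expand it as before. If $\lan Y\ran=0$, then modulo $2$ the polynomial $Y$ is a sum of $s_\la(x^2)$ with $\la_1>r$, and these vanish by \eqref{grass}.
\end{proof}

\begin{prop}\label{exist}
Let $K>0$, let $\nu$ be the least integer with $\nu(\nu+1)/2\ge K$, and put $b=\nu(\nu+1)/2-K$, so that $0\le b<\nu$. Let $q$ be the largest integer with $q(q+1)/2\le b$. Assume that $K$ is divisible by a power of $2$ greater than $b$. Then $M_{m,n}$ has a non-zero minor of weight $K$ whenever $n\ge\nu$ and $2m\ge\nu+q$.
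\end{prop}

\begin{proof}
We apply the preceding results to the spinor variety of $\Spin(2\nu+1)$. It has dimension $K+b$, there are no variables $y_j$, and $\gamma_j=U_j$ in $H$. The classical formula for its degree reads
$$
\deg e^{K+b}=\pm(K+b)!\prod_{j=1}^\nu\frac{(j-1)!}{(2j-1)!},
\quad\text{so}\quad
\deg\gamma_{K+b}=\pm\frac{2^\nu}{\prod_{j=1}^\nu(2j-1)!!}.
$$
By assumption $\binom{K+b}{b}$ is odd. Hence $v(\deg U_KU_b)=\nu$.

The class $U_b$ is a polynomial over $R$ in the $h_j(x)$. For $j>0$ we have $h_j(x)^2\equiv h_j(x^2)=0$ by \eqref{grass}. So $U_b$ is congruent to a combination of products of distinct $h_j(x)$, and such a product of degree $b$ has at most $q$ factors. By Pieri's rule and Lemma~\ref{degree}(i), we have $v(\deg U_Ks_\la(x))=\nu$ for some $\la$ with at most $q$ parts.

By Lemma~\ref{degree}(ii), $\lan U_K\ran$ contains the monomial with exponents $\nu-1+j-\la_j$, $1\le j\le\nu$. These include all integers from $\nu+q$ to $2\nu-1$. So every row $j$ of the corresponding non-zero minor of $M_{\nu,\nu}$ satisfies $2j<\nu+q\le2m$. It is therefore a minor of $M_{m,n}$.
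\end{proof}

\begin{cor}\label{power}
The matrix $M_{n-l,n}$ has a non-zero minor of weight $2^l$ if $l=4$, $n\ge8$; if $l=5$, $n\ge9$; if $l=6$, $n\ge12$; and if $l\ge7$, $N\ge2^l$.
\end{cor}

\begin{proof}
For $l\le7$ take the following minors. Each has exactly one non-zero term in its expansion. (For $l=7$ the assumption means $n\ge16$.)

\smallbreak

\begin{center}
\begin{tabular}{r|l|l}
$l$ & rows & columns\\ \hline
4 & $0,1$ & $1,7$\\
5 & $0,\ldots,3$ & $2,3,7,8$\\
6 & $0,\ldots,5$ & $4,6,7,8,9,10$\\
7 & $0,\ldots,7$ & $4,9,10,\ldots,15$
\end{tabular}
\end{center}

\smallbreak

For $l\ge8$ apply Proposition~\ref{exist} with $K=2^l$. Since $n\ge\nu$ and $b<\nu\le2^l$, it is enough to check that $q\le\nu-2l$. For $l=8$ we have $\nu=23$, $b=20$ and $q=5$. For $l\ge9$ we have $\nu\ge32$ and $2^l\le\nu^2$, so $q\le\sqrt{2\nu}\le\nu-4\log_2\nu\le\nu-2l$.
\end{proof}

\section{The critical exponent}

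We first find all $m$ for which the bound $i(m)\le m$ is attained. Throughout this section $d\ge17$, that is, $n\ge8$.

\medbreak

\paragraph{\bf The case $2^l>N$}
Here $l\ge6$. We claim that $2\tau\equiv0$. Since $\Phi_{2^l}=0$, Proposition~\ref{main}(i) gives $2\tau\equiv F_{2^{l-1}}(y^2)$. By \eqref{grass} this class vanishes if $2^{l-1}>rm$. For small $l$ the inequality $N<2^l$ gives the following bounds.

\smallbreak

\begin{center}
\begin{tabular}{r|ccccc}
$l$ & 6 & 7 & 8 & 9 & 10\\ \hline
$n\le$ & 10 & 15 & 22 & 31 & 44\\
$rm\le$ & 28 & 64 & 126 & 220 & 374
\end{tabular}
\end{center}

\smallbreak

\noindent
For $l\ge11$ we have $r\le l+1\le2^{(l-3)/2}$ and $m<2^{(l+1)/2}$. So $2^{l-1}>rm$ in all cases except $d=32$, $l=7$, $r=m=8$.

In that case the only Schur polynomial of degree $64$ in the $y_j^2$ that survives in $H$ is $s_{(8^8)}$. For a series $f=\sum f_ax^a$, its coefficient in $\prod_jf(y_j^2)$ is $\det(f_{8+j-k})_{1\le j,k\le8}$, which does not involve $f_0$. Hence the two products in Lemma~\ref{orbit}(i) contribute equally and cancel. The claim follows.

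\medbreak

\paragraph{\bf The cases $(d,m)=(17,3)$, $(18,3)$ and $(23,5)$}
Here $l=5$, $5$ and $6$ respectively. We show again that $2\tau\equiv0$. By \eqref{nil} and \eqref{red}, a monomial of $\bar U$ that survives in $H$ has exponents in $\{0,1,3,7,15\}$. If its degree is even, then an even number of them are non-zero. So the degree is at most $30$ for $m=3$ and at most $60$ for $m=5$. Thus $U_{2^l}\equiv0$. For $d=17$ and $d=23$ we have $2^{l-1}>rm$, and the claim follows from Proposition~\ref{main}(i).

For $d=18$ we have $r=6$, and three more terms remain.
\begin{itemize}
\item The number $26$ is not a sum of two elements of $\{0,1,2,4,\ldots\}$. So every monomial of $\bar V_{26}$ is divisible by $x_1x_2x_3$, and $\eps V_{26}\equiv0$ by \eqref{rel}.
\item The monomials of $\bar U_{16}$ are the $x_j^{15}x_k$. So $U_{16}(x^2)\equiv0$ by \eqref{nil}.
\item The matrix $M'$ has two rows, and its non-zero entries satisfy $a-j\le4$. So the column indices of a non-zero minor add up to at most $9$, and $h_6(x^2)V_{10}(x^2)\equiv0$ by Lemma~\ref{minors}(ii).
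\end{itemize}

\medbreak

\paragraph{\bf The case $(d,m)=(24,5)$}
Here $l=6$ and $r=7$. The number $32$ is not a sum of five elements of $\{0,1,3,7\}$, and $x_j^{30}$ is zero modulo $x_j^{23}$. Hence $\lan U_{32}(x^2)\ran=0$. On the other hand, the minor of $M'$ in the columns $4,8,9,10$ is
$$
\det\begin{pmatrix}1&1&0&0\\0&0&1&0\\1&0&0&1\\1&0&0&0\end{pmatrix}=1,
$$
and $4+8+9+10=25+\binom42$. By Lemma~\ref{minors}(ii) we get
\begin{equation}\label{d24}
\lan U_{32}(x^2)+h_7(x^2)V_{25}(x^2)\ran\ne0 .
\end{equation}

\begin{thm}\label{full}
Let $d\ge17$ and $1\le m\le n$. Then $i(m)=m$ if and only if $2^{n-m}>N$ or $(d,m)$ is one of $(17,3)$, $(18,3)$, $(23,5)$.
\end{thm}

\begin{proof}
In the listed cases we have shown that $\tau\in A$. So $i(m)=m$ by Corollary~\ref{lower} and \eqref{mono}.

For the converse, by \eqref{mono} it suffices to prove $i(m)<m$ for the least $m$ that is not listed. The corresponding value of $l$ is $4$ for $n=8$; it is $5$ for $n=9,10$ and for $d=23$; it is $6$ for $d=24$ and for $12\le n\le15$; and it is $\lfloor\log_2N\rfloor\ge7$ for $n\ge16$. By Proposition~\ref{main}(i),
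$$
2\tau\equiv(U_{2^l}+Y)+\eps V_{2^l-r},\qquad Y=U_{2^{l-1}}(x^2)+h_r(x^2)V_{2^{l-1}-r}(x^2).
$$
Every monomial of $\lan U_{2^l}\ran$ has an odd exponent by Lemma~\ref{minors}(i), whereas all exponents in $\lan Y\ran$ are even. So there is no cancellation between them. If $d\ne24$, then $\lan U_{2^l}\ran\ne0$ by Corollary~\ref{power}. If $d=24$, then $\lan Y\ran\ne0$ by \eqref{d24}. In both cases Corollary~\ref{upper} gives $i(m)\le m-1$.
\end{proof}

We now use three known results. Let $2^{u(n)}$ be the torsion index of $\Spin(2n+1)$, so that $0\le u(n)\le n$. Call $n$ \emph{special} if $n=2^a+b$ for integers $a,b\ge0$ with $2b-u(b)\le a-3$. This forces $b\le a-3$, and the first special numbers are $8,16,32,33$. By \cite[Thm.~0.1]{To}, for both $d=2n+1$ and $d=2n+2$ we have
\begin{equation}\label{totaro}
t=u(n)=n-\lfloor\log_2(N+1)\rfloor+
\begin{cases}1&\text{if $n$ is special,}\\0&\text{otherwise.}\end{cases}
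\end{equation}
By \cite{KM} (see also \cite{K3}) we have $i(t)\ge t-1$. Finally, by \cite{Na} the only positive integers $x$ for which $x^2+7$ is a power of $2$ are $1,3,5,11,181$.

\begin{thm}\label{critical}
Let $d\ge17$.

(i) The critical exponent $i(t)$ equals $t$ if $d\in\{23,181,182\}$, and $t-1$ otherwise.

(ii) The subcritical exponent $i(t-1)$ equals $t-2$ if $n$ is special and $n\ne8$, and $t-1$ otherwise.
\end{thm}

\begin{proof}
We have $8(N+1)=(2n+1)^2+7$. So for $n\ge8$ the number $N+1$ is a power of $2$ only when $n=90$, which is not special.

Suppose that $n$ is not special. Then $2^{n-t}\le N+1<2^{n-t+1}$ by \eqref{totaro}, and Theorem~\ref{full} gives $i(t-1)=t-1$. By the same theorem, $i(t)=t$ exactly when $2^{n-t}=N+1$ or $(d,t)=(23,5)$. The first case means that $d=181$ or $182$. The second does occur, as $u(11)=5$.

Suppose that $n$ is special. Then $2^{n-t+1}\le N$. Since $u(8)=4$, Theorem~\ref{full} gives $i(t)<t$, and so $i(t)=t-1$. It also gives $i(t-1)=t-1$ for $n=8$ and $i(t-1)\le t-2$ for $n\ne8$. In the latter case equality holds by \eqref{mono}.
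\end{proof}

\section{A closed formula}

In this last section we use all powers of $\tau$ to go beyond the critical exponent.

\begin{thm}\label{closed}
If $1\le m\le n$ and $2^{n-m}\ge(n-m+1)d$, then
\begin{equation}\label{formula}
i(m)=n-\lfloor\log_2(N+2^{n-m})\rfloor .
\end{equation}
\end{thm}

\begin{proof}
Let $g=\lfloor\log_2(N+2^l)\rfloor-l$. This is the largest integer with $(2^g-1)2^l\le N$, and hence the largest value of $\beta(k)$ subject to $k2^l\le N$. We have to show that $i(m)=m-g$.

We apply Proposition~\ref{main}(ii). If $k2^l\le N$, then $2^{\beta(k)}\tau^k\in A$ and $\beta(k)\le g$. If $(k-1)2^l<N<k2^l$, then $\Phi_{k2^l}=0$, so $2^{\beta(k)-1}\tau^k\in A$, and $\beta(k)-1\le\beta(k-1)\le g$. For larger $k$ we have $\tau^k=0$. Thus $i(m)\ge m-g$ by Corollary~\ref{lower}.

For the opposite inequality we may assume $g\ge1$. Put $k=2^g-1$ and $K=k2^l\le N$. Then $2^g\tau^k\equiv U_K+\eps V_{K-r}$. By Corollary~\ref{upper} and Lemma~\ref{minors}(i), it remains to check the assumptions of Proposition~\ref{exist}. We have $b<\nu\le n<2^l$. From $(l+1)(2n+1)\le2^l\le N$ we get $4l<n-3$. Therefore
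$$
2m>n+(n+3)/2>n+\sqrt{2n}\ge\nu+q .\qedhere
$$
\end{proof}

\begin{cor}\label{almost}
Let $l_0$ be the least integer $l\ge0$ with $2^l\ge(l+1)d$. Assume that $l_0<n$, that $n$ is not special, and that the interval $(N+1,N+2^{l_0}]$ contains no power of $2$. Then \eqref{formula} holds for every $1\le m\le n$. These assumptions are satisfied for all but $O((\log D)^2)$ of the dimensions $d\le D$.
\end{cor}

\begin{proof}
For $l\ge l_0$ apply Theorem~\ref{closed}. For $l\le l_0$ the right-hand side of \eqref{formula} equals $t$ by \eqref{totaro}. In particular $i(n-l_0)=t=i(n)$, and \eqref{mono} gives $i(m)=t$ for all $m$ in between.

We have $2^{l_0}=O(n\log n)$, so $l_0<n$ for large $d$. If the interval contains $2^w$, then $0<2^w-N=O(n\log n)$. Consecutive values of $N$ differ by $n$, so this happens for $O(w)$ values of $n$. Likewise there are at most $a$ special numbers between $2^a$ and $2^{a+1}$. Summing over $w,a=O(\log D)$ finishes the proof.
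\end{proof}

\begin{ex}
For $d=1301$ or $1302$ we have $n=650$, $N=211575$, $l_0=15$ and $t=633$. Corollary~\ref{almost} gives $i(m)=m$ for $m\le632$, then $i(633)=i(634)=632$, and $i(m)=633$ for $m\ge635$.
\end{ex}

\begin{rem}
Some restriction in Theorem~\ref{closed} is necessary. By \eqref{totaro}, the formula fails for $m=n$ when $n$ is special, and by Theorem~\ref{full} it fails for $(d,m)=(23,5)$. In the dimensions excluded from Corollary~\ref{almost} we do not determine all of the last $O(\log d)$ exponents, those with $n-m<l_0$. Theorems~\ref{full} and~\ref{critical} are not subject to this restriction.
\end{rem}

\end{document}
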